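# A short proof that the Hamilton compression of the $n$-cube is $2^{\lceil\log_2 n\rceil}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gregor, Merino and Mütze proved that, for $n\ge3$, the largest order of a rotational symmetry of a Hamilton cycle in the $n$-cube is $2^{\lceil\log_2 n\rceil}$. Their proof recursively constructs a system of orbit representatives and then a Gray code through it. We show that neither construction is needed: with a different fundamental domain, any connected set of representatives works. The resulting proof is self-contained and treats all $n\ge 3$ at once.

## 1. The theorem, the known proof, and what is new

The cube $Q_n$ has vertex set $\{0,1\}^n$, and two strings are adjacent if they differ in one bit. A Hamilton cycle $(x_1,\dots,x_N)$ of a graph $G$ is *$k$-symmetric* if $k$ divides $N$ and the rotation $x_i\mapsto x_{i+N/k}$, with indices modulo $N$, is an automorphism of $G$. The *Hamilton compression* $\kappa(G)$ is the largest $k$ for which $G$ has such a cycle.

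Gregor, Merino and Mütze [GMM] introduced this parameter. Their first main theorem determines it for every cube.

**Theorem 1** ([GMM, Theorem 3.8]). *We have $\kappa(Q_2)=4$, and $\kappa(Q_n)=2^{\lceil\log_2 n\rceil}$ for all $n\ge3$.*

We reprove this theorem in full. The paper [GMM] also has separate results on Johnson graphs, permutahedra and abelian Cayley graphs, which we do not treat. Later work on the parameter [KMR, BBLV, CPP] addresses other questions, and I know of no other proof of Theorem 1.

**The known proof.** The difficulty is the lower bound. It uses the *twisted shift*
$$g_d(x_1x_2\cdots x_d)=x_2\cdots x_d\,\overline{x_1},$$
an automorphism of $Q_d$ familiar from single-track Gray codes [EP]. The proof in [GMM] has five steps.

1. Define a set $R_d\subseteq Q_d$, for $d$ a power of two, by recursively interleaving shifted strings.
2. Prove by two inductions that $R_d$ contains exactly one vertex from each orbit of $g_d$ (Lemmas 3.3 and 3.4).
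3. Construct, by a third induction, a path with vertex set $R_d$ and prescribed ends (Lemma 3.5).
4. Combine this path with a Gray code on the remaining coordinates (Lemma 3.6 and Theorem 3.7).
5. Treat $n=3,4$ separately, using a symmetry of the reflected Gray code (Proposition 3.1).

**What is new.** We use the same automorphism of $Q_n$ as [GMM], up to the order of the coordinates, but a different fundamental domain. Ours leaves about half of the coordinates, or more, unconstrained. With this much room the orbit representatives need only form a *connected set* rather than a path, and such a set can be chosen greedily. Thus steps 1–3 are replaced by a three-sentence maximality argument, step 4 is replaced by Lemma 2 below, and step 5 disappears.

Lemma 2 is a version of the result of Batagelj and Pisanski [BP] on Hamilton cycles in the product of a tree and a cycle. Trees of subcubes are also used in [CEGKO]. The upper bound argument is that of [GMM]. We prove both here, so no cited result is needed.

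## 2. The lower bound

We identify $Q_a\times Q_b$ with $Q_{a+b}$ and write $0$ for an all-zero string of any length. A set of vertices is *connected* if it induces a connected subgraph.

We use the standard lifting observation, which is immediate from the definition.

> **(L)** Let $f$ be an automorphism of $Q_n$, $n\ge2$, with $f^k=\mathrm{id}$. Let $P$ be a path from $0$ to a neighbour of $f(0)$. If $P,f(P),\dots,f^{k-1}(P)$ partition the vertex set, then their concatenation is a $k$-symmetric Hamilton cycle.

Recall also that $Q_b$ has a Hamilton path from $0$ to any neighbour $e$ of $0$. This is the reflected Gray code: starting at $0$, traverse the facet that contains $0$ but not $e$, then return along the parallel path in the opposite facet.

**Lemma 2.** *Let $T\subseteq Q_a$ be a connected set containing $0$, and let $e$ be a neighbour of $0$ in $Q_b$. If $a<2^b$, then there is a path from $(0,0)$ to $(0,e)$ with vertex set $T\times Q_b$.*

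*Proof.* Let $c_1,\dots,c_M$ be a Hamilton path of $Q_b$ from $0$ to $e$. Then $M=2^b>a$, and $c_M$ is adjacent to $c_1$.

Start with the path $(0,c_1),\dots,(0,c_M)$. Add the other vertices of $T$ one at a time, so that each new vertex $u'$ is adjacent to an earlier vertex $u$. If $u$ and $u'$ differ in coordinate $i$, replace the edge $(u,c_i)(u,c_{i+1})$ by the detour
$$(u,c_i),\ \underbrace{(u',c_i),(u',c_{i-1}),\dots,(u',c_1),(u',c_M),\dots,(u',c_{i+1})}_{\text{all of }\{u'\}\times Q_b},\ (u,c_{i+1}).$$
The edge to be replaced does lie on the current path. Indeed, it could have been omitted or removed only by a step joining $u$ to its neighbour in coordinate $i$, and that neighbour is the new vertex $u'$. The ends of the path never change. ∎

**Proof of the lower bound in Theorem 1.** Let $n\ge3$, and let $d\ge1$ be the power of two with $2d<n\le4d$. Then $4d=2^{\lceil\log_2n\rceil}$, so we need a $4d$-symmetric Hamilton cycle.

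Put $g=g_d$. The map $g^d$ complements every bit, so the size of each orbit of $g$ divides $2d$ but not $d$. Since $d$ is a power of two, every orbit has size $2d$.

Let $T\subseteq Q_d$ be maximal among connected sets that contain $0$ and meet each orbit at most once. If $T$ missed an orbit, then some edge of the connected graph $Q_d$ would join an orbit met by $T$ to an orbit missed by $T$. A power of $g$ would move the first end of this edge into $T$, and the image of the other end could be added to $T$, a contradiction. Hence
$$T,\ g(T),\ \dots,\ g^{2d-1}(T)\quad\text{partition }Q_d. \tag{1}$$

Write the vertices of $Q_n$ as $(u,v,w,z)\in Q_d\times Q_d\times Q_{n-2d-1}\times Q_1$, where $w$ may be empty. Define an automorphism $f$ by
$$f(u,v,w,z)=(v,\,g(u),\,w,\,\bar z),\qquad\text{so that}\qquad f^2(u,v,w,z)=(g(u),\,g(v),\,w,\,z).$$
In particular, $f^{4d}=\mathrm{id}$. Let
$$D=\{(u,v,w,z): u\in T,\ z=0\}.$$
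The set $f^{2j}(D)$ consists of all vertices with $u\in g^j(T)$ and $z=0$. By (1), these sets, for $0\le j<2d$, partition the facet $z=0$. Their images under $f$ therefore partition the facet $z=1$. So $D,f(D),\dots,f^{4d-1}(D)$ partition $Q_n$.

Now $D=T\times Q_b\times\{0\}$ with $b=n-d-1\ge d$, so $d<2^b$. Also, $g(0)=0\cdots01$ is a neighbour of $0$. By Lemma 2, $D$ is the vertex set of a path from $0$ to $(0,g(0),0,0)$. This last vertex is adjacent to $f(0)=(0,g(0),0,1)$, and (L) gives a $4d$-symmetric Hamilton cycle. ∎

## 3. The upper bound

The graph $Q_2$ is a $4$-cycle, so $\kappa(Q_2)=4$.

Let $n\ge3$, and let $f$ be the rotation of a $k$-symmetric Hamilton cycle of $Q_n$. Its order $k$ divides $2^n$, so $k$ is a power of two. It therefore suffices to show that $k<2n$.

Like every automorphism of $Q_n$, the map $f$ has the form $f(x)=\pi(x)+s$, where $\pi$ permutes the coordinates and addition is modulo $2$. Since $\pi^k=\mathrm{id}$, all cycle lengths of $\pi$ are powers of two. Thus the order $\ell$ of $\pi$ is the length of its longest cycle. The map $f^\ell$ is a translation, so $k\le2\ell\le2n$.

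Suppose that $k=2n$. Then $\pi$ is an $n$-cycle. The Hamilton cycle leads from $0$ to $f(0)=s$ in $2^n/k$ steps. This number is a power of two greater than $1$, because $2n<2^n$. Hence $s$ has an even number of ones. Each coordinate of $s+\pi(s)+\dots+\pi^{n-1}(s)$ is the sum of all bits of $s$, so
$$f^n(x)=x+s+\pi(s)+\dots+\pi^{n-1}(s)=x$$
for all $x$. This contradicts $k=2n$ and completes the proof of Theorem 1. ∎

## 4. Gray codes with few tracks

This section is not needed for Theorem 1. The recursive construction in [GMM] has one further application, and we show that Lemma 2 recovers it too.

Write the vertices of a Hamilton cycle, in order, as the rows of a matrix. The cycle has *$t$ tracks* if there are $t$ columns such that every column is a cyclic shift of one of them.

**Theorem 3** ([GMM, Theorems 3.9 and 3.10]). *Let $t\ge2$, and let $p\ge4$ and $m_1,\dots,m_{t-1}\le p$ be powers of two, where $m_i=1$ is allowed. Then $Q_{p+m_1+\dots+m_{t-1}}$ has a $2p$-symmetric Hamilton cycle with $t$ tracks.*

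*Proof.* Split the coordinates into blocks of lengths $p,m_1,\dots,m_{t-1}$. Call the first two blocks $x$ and $y$, and put $m=m_1$. Let $f$ act as $g_p$ on $x$, as $g_m$ on $y$, and as the ordinary cyclic left shift on every other block. Then $f^{2p}=\mathrm{id}$, and $f(0)$ has exactly two ones, in positions $x_p$ and $y_m$.

For each power of two $d$, let $T_d\subseteq Q_d$ be a connected set containing $0$ and satisfying (1). Let $E$ be the set of vertices with $y\in T_m$. The sets $f^i(E)$, $0\le i<2m$, partition the cube.

- If $m=p$, put $D=E$.
- If $m<p$, put $d=p/(2m)$ and $u=(x_1,x_{1+2m},\dots,x_{1+2m(d-1)})$. Let $D$ consist of the vertices of $E$ with $u\in T_d$. The map $f^{2m}$ fixes $y$ and acts on $u$ as $g_d$. Hence the sets $f^{2mj}(D)$, $0\le j<2d$, partition $E$.

In both cases $D,f(D),\dots,f^{2p-1}(D)$ partition the cube.

After reordering coordinates, $D=T\times Q_b$, where $T\subseteq Q_a$ is the connected set $T_m$ or $T_m\times T_d$. In the first case $a=p\le b$. In the second case $a=m+d\le p/2+1$ and $b\ge p-d\ge p/2\ge2$. So in both cases $a\le b+1<2^b$.

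The coordinate $x_p$ belongs to the factor $Q_b$, since $u$ uses only odd positions. Lemma 2 gives a path with vertex set $D$ from $0$ to the vertex whose only one is in position $x_p$. That vertex is adjacent to $f(0)$, so (L) gives a $2p$-symmetric Hamilton cycle.

Finally, within a block, bit $i+1$ of any vertex equals bit $i$ of its image under $f$. Since $f$ rotates the cycle, all columns in a block are cyclic shifts of one another. There are $t$ blocks, so the cycle has $t$ tracks. ∎
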